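# A short proof of the classification of three-dimensional complex nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wehler recently described the Teichmüller and moduli spaces of left-invariant complex structures on all six-dimensional nilmanifolds. We reprove his classification by elementary means, starting from the known normal forms of the structure equations. One wedge-product argument gives the fibres of the period map for sixteen of the eighteen Lie algebras. The non-closed points of the moduli spaces come from non-discrete groups of translations. No Kuranishi theory, Dolbeault cohomology or homogeneous dynamics is needed.

## 1. Introduction

Let $M=\Gamma\backslash G$ be a six-dimensional nilmanifold with Lie algebra $\mathfrak g$. By Salamon [Sa], $\mathfrak g$ has a complex structure exactly when it is one of the following. Each tuple lists the differentials of a basis $e_1,\dots,e_6$ of $\mathfrak g^*$, and $ij$ stands for $e_i\wedge e_j$.

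$$
\begin{array}{ll}
\mathfrak h_1=(0,0,0,0,0,0)&\mathfrak h_{10}=(0,0,0,12,13,14)\\
\mathfrak h_2=(0,0,0,0,12,34)&\mathfrak h_{11}=(0,0,0,12,13,14+23)\\
\mathfrak h_3=(0,0,0,0,0,12+34)&\mathfrak h_{12}=(0,0,0,12,13,24)\\
\mathfrak h_4=(0,0,0,0,12,14+23)&\mathfrak h_{13}=(0,0,0,12,13+14,24)\\
\mathfrak h_5=(0,0,0,0,13+42,14+23)&\mathfrak h_{14}=(0,0,0,12,14,13+42)\\
\mathfrak h_6=(0,0,0,0,12,13)&\mathfrak h_{15}=(0,0,0,12,13+42,14+23)\\
\mathfrak h_7=(0,0,0,12,13,23)&\mathfrak h_{16}=(0,0,0,12,14,24)\\
\mathfrak h_8=(0,0,0,0,0,12)&\mathfrak h_{19}^-=(0,0,0,12,23,14-35)\\
\mathfrak h_9=(0,0,0,0,12,14+25)&\mathfrak h_{26}^+=(0,0,12,13,23,14+25)
\end{array}
$$

Put $V=\mathfrak g^*\otimes\mathbb C$. We identify a complex structure with its space $\Lambda\subset V$ of $(1,0)$-forms. The complex structures form a complex space $\mathcal C\subset\operatorname{Gr}(3,V)$, defined by $\Lambda\cap\bar\Lambda=0$ and the vanishing of $d:\Lambda\to\bigwedge^2(V/\Lambda)$.

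The *moduli space* $\mathcal M$ is the topological quotient of $\mathcal C$ that identifies biholomorphic structures on $M$. The *Teichmüller space* $\mathcal T$ is defined likewise, using only biholomorphisms isotopic to the identity. A generator $\Omega$ of $\bigwedge^3\Lambda$ is closed [Sa], and it is not exact because $\Omega\wedge\bar\Omega\ne0$. Its class defines the *period map* $\mathcal P:\mathcal T\to\mathbb PH^3(\mathfrak g,\mathbb C)$.

**Theorem 1** ([W2, Theorem A]). *The period map is injective if and only if $\mathfrak g\notin\{\mathfrak h_5,\mathfrak h_{13},\mathfrak h_{14},\mathfrak h_{15},\mathfrak h_{16}\}$.*

*If $\mathfrak g\notin\{\mathfrak h_5,\mathfrak h_{15},\mathfrak h_{16}\}$, then $\mathcal C$ and $\mathcal T$ are complex manifolds, and $\dim\mathcal T$ is as follows.*

| $\mathfrak h_1$ | $\mathfrak h_2,\mathfrak h_3,\mathfrak h_4$ | $\mathfrak h_6,\mathfrak h_7$ | $\mathfrak h_8$ | $\mathfrak h_9,\dots,\mathfrak h_{14}$ | $\mathfrak h_{19}^-,\mathfrak h_{26}^+$ |
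|---|---|---|---|---|---|
| 9 | 4 | 5 | 6 | 3 | 2 |

*For $\mathfrak h_5,\mathfrak h_{15},\mathfrak h_{16}$ the space $\mathcal C$ is not reduced. The space $\mathcal T$ is non-Hausdorff for $\mathfrak h_5$ and $\mathfrak h_{15}$, and Hausdorff for $\mathfrak h_{16}$.*

**Theorem 2** ([W2, Theorem C], slightly strengthened). *Let $\Gamma$ be any lattice in $G$.*

1. *For $\mathfrak h_1,\dots,\mathfrak h_{16}$, the space $\mathcal M$ has non-closed points, so it is not Hausdorff. These points are dense for $\mathfrak h_1$ and $\mathfrak h_6,\dots,\mathfrak h_{16}$.*
2. *For $\mathfrak h_{19}^-$ and $\mathfrak h_{26}^+$, the space $\mathcal M$ is a normal complex space of dimension $2$.*

The complex structure on $\mathcal T$ is the unique one making $\mathcal C\to\mathcal T$ a holomorphic submersion. It agrees with the one in [W2], since Kuranishi spaces are transversals to the fibres of this map.

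### Previous work

Both theorems are due to Wehler [W2], except for density in the cases $\mathfrak h_{11},\dots,\mathfrak h_{16}$. To our knowledge his are the only earlier proofs. That $\mathcal M$ is not Hausdorff was already known for $\mathfrak h_1$ [KS] and $\mathfrak h_3$ [GMPP].

Wehler's proof of Theorem 1 takes eight algebras from his earlier paper [W1]. It builds $\mathcal T$ by gluing Kuranishi spaces. This uses invariant Dolbeault cohomology, Frölicher degeneration, a non-Kähler unobstructedness theorem and Kuranishi's third theorem. The period fibres are computed family by family. Non-Hausdorffness is deduced from a criterion valid in all dimensions [W2, Proposition B], which we neither need nor reprove. His proof of Theorem 2 uses Shah's theorem on orbit closures, tables of automorphism groups and a separate stabiliser computation for each algebra.

### What is new

We use none of these tools. Theorem 1 follows from three short computations (§3) and a direct description of the quotients (§4). The main new step is Lemma 5, which computes the period fibres of $\mathfrak h_1,\dots,\mathfrak h_{16}$ at once. The same coordinates then give Theorem 2.

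As in [W2], the starting points are the normal forms of [COUV] and the identities

$$\mathcal T=\mathcal C/G,\qquad \mathcal M=\mathcal T/\operatorname{Aut}(\Gamma)\tag{1}$$

of [W1]. The appendix gives a short proof of (1) in our dimension, so no result of [W1] or [W2] is assumed.

Some ideas are borrowed. The subspace $W$ below comes from Rollenske's stable torus bundle series [R]. The bundle in §4.2 is a form of Catanese's Appell–Humbert family [Cat]. Finding non-closed points through unipotent automorphisms is an idea from [W2].

## 2. Normal forms

We omit wedge signs and write $\langle\ \rangle$ for complex spans. The group $G$ acts on forms by the maps $\exp L_X$, where $X\in\mathfrak g$ and $L_X=\iota_Xd+d\iota_X$. It acts trivially on cohomology. A subspace $\Lambda$ is integrable exactly when $\Omega\,d\Lambda=0$.

By [COUV, Tables 1 and 2], every $\Lambda\in\mathcal C$ has a basis $\omega_1,\omega_2,\omega_3$ with $d\omega_1=0$ and equations of one of three types. Here $\sigma=\omega_1\omega_2$ and $\rho,\varepsilon\in\{0,1\}$.

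$$
\begin{array}{lll}
\text{(I)}&d\omega_2=0,&d\omega_3=\tau=\rho\sigma+\sum_{j,k\le2}m_{jk}\omega_j\bar\omega_k,\\
\text{(II)}&d\omega_2=\omega_1\bar\omega_1,&d\omega_3=\tau=\rho\sigma+B\omega_1\bar\omega_2+C\omega_2\bar\omega_1,\\
\text{(III)}&d\omega_2=\omega_1(\omega_3+\bar\omega_3),&d\omega_3=i\varepsilon\omega_1\bar\omega_1\pm i(\omega_1\bar\omega_2-\omega_2\bar\omega_1).
\end{array}
$$

Type III gives $\mathfrak h_{19}^-$ for $\varepsilon=0$ and $\mathfrak h_{26}^+$ for $\varepsilon=1$. For the other algebras we need only the following information from those tables.

| $\mathfrak g$ | type | conditions |
|---|---|---|
| $\mathfrak h_1$ | I | $\tau=0$ |
| $\mathfrak h_2,\mathfrak h_3,\mathfrak h_4$ | I | $\det m\ne0$ |
| $\mathfrak h_5$ | I | $\tau\neq0$; both $\tau=\sigma$ and $\tau=\omega_1\bar\omega_2$ occur |
| $\mathfrak h_6$ | I | $\tau=\omega_1(\omega_2+\bar\omega_1+\bar\omega_2)$ |
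| $\mathfrak h_7$ | II | $\rho=B=1$, $C=0$ |
| $\mathfrak h_8$ | II | $\tau=0$ |
| $\mathfrak h_9,\dots,\mathfrak h_{12}$ | II | $\lvert C\rvert=\lvert\rho-B\rvert\ne0$ |
| $\mathfrak h_{13},\mathfrak h_{14}$ | II | $\lvert C\rvert\ne\lvert\rho-B\rvert$, $C\ne0$ |
| $\mathfrak h_{15}$ | II | $\lvert C\rvert\ne\lvert\rho-B\rvert$; $\tau=\sigma$ occurs |
| $\mathfrak h_{16}$ | II | $C=0$, $\rho\ne B$ |

For $\mathfrak h_8$ we have interchanged the forms $\omega_2,\omega_3$ of [COUV]. In type II we put $m=\left(\begin{smallmatrix}0&B\\C&0\end{smallmatrix}\right)$. In types I and II we write

$$\Pi=\langle\omega_1,\omega_2\rangle,\qquad W=\Pi\oplus\bar\Pi,\qquad Z=W\cap\ker d,\qquad A=\langle\omega_1,\bar\omega_1\rangle .$$

Then $dV\subset\bigwedge^2W$. Also $dW=0$ in type I and $dW=\bigwedge^2A$ in type II.

*Except for $\mathfrak h_1,\mathfrak h_7,\mathfrak h_8$, the space $W$ does not depend on $\Lambda$.* It is the annihilator of $[\mathfrak g,\mathfrak g]$ for $\mathfrak h_6$, of $[\mathfrak g,[\mathfrak g,\mathfrak g]]$ for $\mathfrak h_{16}$, and of the centre in the other cases. Indeed, the normal form gives one inclusion, and each of these ideals is two-dimensional.

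## 3. Three computations

### Tangent spaces

Deform $\omega_i$ to $\omega_i+\varphi_i$, where $\varphi_i=\sum_k\varphi_{ik}\bar\omega_k$. Linearising the equation of $\mathcal C$, as in [Sa, §4], gives the equations of its Zariski tangent space $T_\Lambda\mathcal C$:

$$\bar\partial\varphi_i=\sum_{j,k}b^i_{jk}\varphi_j\bar\omega_k,\qquad\text{where }\ \bar\partial\omega_i=\sum_{j,k}b^i_{jk}\omega_j\bar\omega_k.\tag{2}$$

**Lemma 3.** *The dimension of $T_\Lambda\mathcal C$ is:*

- *in type I, $6$ if $\rho\ne0$ or $\det m\ne0$, and $7$ if $\tau=\omega_1\bar\omega_2$;*
- *in type II, $5$ if $C\ne0$, $6$ if $C=0$ and $\tau\ne0$, and $7$ if $\tau=0$;*
- *in type III, $4$.*

*Proof.* In types I and II we have $\bar\partial\varphi_i=\rho\varphi_{i3}\bar\sigma$. So (2) consists of the equation

$$\rho\varphi_{33}=\sum_{j\le2}(m_{j2}\varphi_{j1}-m_{j1}\varphi_{j2}),\tag{3}$$

which is nontrivial unless $\tau=0$, together with

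$$\text{(I)}\quad \rho\varphi_{13}=\rho\varphi_{23}=0,\quad(\varphi_{13},\varphi_{23})\,m=0;$$

$$\text{(II)}\quad\varphi_{13}=0,\quad C\varphi_{23}=0,\quad\varphi_{12}=-\rho\varphi_{23}.$$

In type III we have $\bar\partial\varphi_i=\varphi_{i2}\bar\omega_1\bar\omega_3$, and (2) reads

$$\varphi_{12}=\varphi_{13}=0,\qquad\varphi_{22}=\varphi_{11}=-\varphi_{22},\qquad\varphi_{32}=\pm i\varphi_{23}.\qquad\square$$

### Orbits

For the rest of this section, fix $\Lambda$ of type I or II. For $\eta\in W$ and $s\in\mathbb C$, with $s=0$ in type I, put

$$\Lambda(s,\eta)=\langle\omega_1,\ \omega_2+s\bar\omega_1,\ \omega_3+\eta\rangle .$$

These are complex structures, and $\Lambda(0,\eta)$ depends only on $\eta\in W/\Pi$. Define $K\subset W/\Pi$ by

$$K=\Big\{\sum m_{jk}x_j\bar\omega_k:x\in\mathbb C^2\Big\}\ \text{ in type I},\qquad K=\langle C\bar\omega_1\rangle\ \text{ in type II}.$$

**Lemma 4.** *Every $\Lambda(s,\eta)$ is $G$-equivalent to some $\Lambda(0,\eta')$. The structures $\Lambda(0,\eta)$ and $\Lambda(0,\eta')$ are $G$-equivalent if and only if $\eta-\eta'\in K$.*

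*Proof.* In type II, $\exp L_X$ preserves the family and adds $\omega_1(X)$ to $s$. This gives the first claim. For the second claim in type II, it shows that only $X$ with $\omega_1(X)=0$ matter.

For these $X$, and for all $X$ in type I, the map $\exp L_X$ fixes $W$ pointwise and sends $\omega_3$ to $\omega_3+\iota_X\tau$. Finally, $\iota_X\tau\equiv\sum m_{jk}\omega_j(X)\bar\omega_k$ modulo $\Pi$. $\square$

### Periods

Put

$$N=\{n\in Z:\ nZ\tau=nZ\bar\tau=0\},\qquad K'=\{\eta\in W/\Pi:\ \sigma\eta N=0\}.$$

**Lemma 5.** *We have $K\subset K'$, and $\eta\mapsto[\Lambda(0,\eta)]$ identifies $K'/K$ with the fibre of $\mathcal P$ through $[\Lambda]$.*

*Proof.* Suppose $\Lambda'$ has the same period as $\Lambda$. Then $\bigwedge^3\Lambda'$ has a generator

$$\Omega'=\sigma\omega_3+d(\lambda\omega_3\bar\omega_3+w\omega_3+w'\bar\omega_3+\psi),$$

with $\lambda\in\mathbb C$, $w,w'\in W$ and $\psi\in\bigwedge^2W$. Expanding gives

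$$\Omega'=(\sigma-\lambda\bar\tau+dw)\,\omega_3+(\lambda\tau+dw')\,\bar\omega_3+(d\psi-w\tau-w'\bar\tau).\tag{4}$$

No term contains $\omega_3\bar\omega_3$, so $\Lambda'\to V/W$ is not onto. Hence $\Omega'=\sigma'\omega_3'$ with $\sigma'\in\bigwedge^2W$, $\sigma'\sigma'=0$ and $\sigma'\bar\sigma'\ne0$. The first two brackets in (4) are multiples of $\sigma'$.

Now $\sigma\tau=0$, and $dW$ has zero product with $\sigma$, $\tau$, $\bar\tau$ and $dW$. Multiplying the first two brackets therefore gives $\lambda^2\tau\bar\tau=0$. The product of the second bracket with its own conjugate is then $|\lambda|^2\tau\bar\tau=0$. Since $\sigma'\bar\sigma'\ne0$, the second bracket vanishes. As $\langle\tau\rangle\cap dW=0$, we get $\lambda\tau=0$ and $dw'=0$.

So $\sigma'$ is proportional to $\sigma+dw=\omega_1(\omega_2+s\bar\omega_1)$, and $\Lambda'=\Lambda(s,\eta)$ for some $\eta$. By Lemma 4 we may assume from the start that $s=0$. Then $dw=0$, and (4) says

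$$\sigma\eta\in E:=d{\textstyle\bigwedge^2}W+Z\tau+Z\bar\tau .$$

Conversely, $E$ consists of exact forms, so this condition implies equality of periods.

It remains to use the perfect pairing $\bigwedge^3W\times W\to\bigwedge^4W$. The annihilator of $d\bigwedge^2W$ is $Z$: in type I, $d\bigwedge^2W=0$ and $Z=W$, while in type II, $\dim Z=3$ and $d\bigwedge^2W=\bigwedge^3Z$. Hence the annihilator of $E$ is $N$, and $\sigma\eta\in E$ means $\eta\in K'$. Lemma 4 finishes the proof, since periods are constant on orbits. $\square$

## 4. Proof of Theorem 1

### 4.1. Injectivity for $\mathfrak h_1,\dots,\mathfrak h_{16}$

The codimension of $K'$ in the plane $W/\Pi$ equals the dimension of the image of $N$ in $W/\Pi$. Since $N=\bar N$, this image is nonzero whenever $N\ne0$.

In type II, $Z=A\oplus\langle\nu\rangle$ with $\nu=\omega_2+\bar\omega_2$, and

$$\omega_1\bar\omega_1\tau=0,\qquad\omega_1\nu\tau=C\,\sigma\bar\sigma,\qquad\bar\omega_1\nu\tau=(\rho-B)\,\sigma\bar\sigma .$$

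These equations and their conjugates show that $N=0$ exactly when $|C|^2-|\rho-B|^2\ne0$. They also show that $N=Z$ when $C=\rho-B=0$. Lemma 5 now settles every case.

- For $\mathfrak h_1,\mathfrak h_7,\mathfrak h_8$ we have $N=Z$, so $K'=0=K$.
- For $\mathfrak h_2,\mathfrak h_3,\mathfrak h_4$ we have $\dim K=2$, so $K'=K$.
- For $\mathfrak h_6,\mathfrak h_9,\dots,\mathfrak h_{12}$ we have $\dim K=1$ and $N\ne0$, so $K'=K$. For $\mathfrak h_6$, note that $\omega_1+\omega_2+\bar\omega_1+\bar\omega_2\in N$.
- For $\mathfrak h_{13},\dots,\mathfrak h_{16}$, and for $\mathfrak h_5$ at $\tau=\sigma$, we have $N=0$. So $\dim K'=2>\dim K$, and $\mathcal P$ is not injective.

### 4.2. The thirteen algebras with fixed $W$

**Smoothness and non-reducedness.** The subspaces $\Lambda$ with $\Lambda\cap\bar\Lambda=0$ and $\dim(\Lambda\cap W)=2$ form a manifold of dimension $7$. Its tangent space is given by $\varphi_{13}=\varphi_{23}=0$. Inside it, the set $\mathcal C$ is cut out by $\sigma\,d\omega_3=0$ and, in type II, $\sigma\,dW=0$.

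These equations linearise to (3) and $\varphi_{12}=0$, which are independent because $\tau\ne0$. So $\mathcal C_{\rm red}$ is a manifold, of dimension $6$ in type I and $5$ in type II.

Compare this with Lemma 3. For $\mathfrak h_2,\mathfrak h_3,\mathfrak h_4,\mathfrak h_6,\mathfrak h_9,\dots,\mathfrak h_{14}$ the dimensions agree everywhere, so $\mathcal C$ is smooth. For $\mathfrak h_5,\mathfrak h_{15},\mathfrak h_{16}$ some tangent space of $\mathcal C$ is larger than that of $\mathcal C_{\rm red}$, so $\mathcal C$ is not reduced.

**The quotient for $\mathfrak h_2,\mathfrak h_3,\mathfrak h_4,\mathfrak h_6$.** Let $\ell$ be the image of $\Lambda$ in $V/W$. Integrability depends only on $(\Pi,\ell)$. Hence $\mathcal C$ is a holomorphic affine bundle, modelled on $\operatorname{Hom}(\ell,W/\Pi)$, over a four-dimensional submanifold of $\operatorname{Gr}(2,W)\times\mathbb P(V/W)$.

By Lemma 4, the orbits are the cosets of the image of the holomorphic bundle map

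$$\mathfrak g_{\mathbb C}\to\operatorname{Hom}(\ell,W/\Pi),\qquad X\mapsto\iota_Xd .$$

This map has constant rank, equal to $\operatorname{rank}m$. So $\mathcal T$ is the quotient bundle, a complex manifold of dimension $6-\operatorname{rank}m$. This is $4$ for $\mathfrak h_2,\mathfrak h_3,\mathfrak h_4$ and $5$ for $\mathfrak h_6$.

**The quotient for $\mathfrak h_9,\dots,\mathfrak h_{16}$.** The flag $A\subset Z\subset W$ is fixed, and $dV\subset A\wedge W$. Choose a real basis $e_1,\dots,e_6$ of $V$ adapted to the flag, with $de_4=e_1e_2$. After adding multiples of $e_4$ to $e_5$ and $e_6$, we have

$$d(e_5+ce_6)=e_3p+e_4q,$$

where $p=p_0+cp_1$ and $q=q_0+cq_1$, with $p_i,q_i\in A$ real. Every $\Lambda\in\mathcal C$ is uniquely of the form

$$\langle\alpha=e_1+ae_2,\quad e_4+be_3+se_2,\quad e_5+ce_6+te_3+ue_2\rangle,\qquad a,b,c\notin\mathbb R.\tag{5}$$

For $x,x'\in A$ write $xx'=\delta(x,x')e_1e_2$, and put $\pi(x)=\delta(\alpha,x)$. Thus $x\equiv\pi(x)e_2$ modulo $\alpha$. The subspace (5) is integrable if and only if

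$$\pi(p)=b\,\pi(q),\qquad\text{that is,}\qquad p-bq=\kappa\alpha\ \text{ for some }\kappa\in\mathbb C .$$

So $\mathcal C_{\rm red}=S\times\mathbb C^3$, where $S$ is a smooth surface of triples $(a,b,c)$, and $\kappa$ is holomorphic on $S$.

The map $\exp L_X$ fixes $a,b,c$ and adds $\alpha(X)$ to $s$. Modulo $A$, it adds $-p(X)e_3-q(X)e_4$ to the third form in (5), so it adds $-\kappa\alpha(X)$ to $t$. Therefore

$$y=t+\kappa s$$

is $G$-invariant. By the proof of Lemma 4, $K$ is spanned by $p$ and $q$ modulo $\alpha$. So $C\ne0$ exactly when $\pi(q)\ne0$, and then $K$ is the $u$-direction.

It follows that where $C\ne0$, the orbits are the fibres of $(a,b,c,y)$. Hence

$$\mathcal T=S\times\mathbb C\qquad\text{for }\mathfrak h_9,\dots,\mathfrak h_{14}.$$

For $\mathfrak h_{16}$ we have $K=0$. The orbit of $\Lambda$ then meets $\{s=0\}$ in one point, which depends continuously on $\Lambda$. So $\mathcal T$ is homeomorphic to $S\times\mathbb C^2$ and is Hausdorff.

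**Non-Hausdorffness for $\mathfrak h_5$ and $\mathfrak h_{15}$.** Start from a basis with $\tau=\sigma$. For $|z|<1$ and $h\in\{0,1\}$, consider the complex structures

$$\Lambda_{z,h}=\langle\omega_1+z\bar\omega_1,\quad\omega_2+z\bar\omega_2,\quad\omega_3-z^2\bar\omega_3+h\bar\omega_1\rangle .$$

The differential of the third form has square $-2z^2\sigma\bar\sigma$. So for $z\ne0$ the normal form of $\Lambda_{z,0}$ has $\det m\ne0$, and its space $K$ contains the image of $\bar\omega_1$. By Lemma 4, $[\Lambda_{z,0}]=[\Lambda_{z,1}]$.

As $z\to0$, this point converges both to $[\Lambda_{0,0}]$ and to $[\Lambda_{0,1}]$. These limits are distinct, because $K=0$ at $z=0$.

### 4.3. The algebras $\mathfrak h_1,\mathfrak h_7,\mathfrak h_8$

For $\mathfrak h_1$, the space $\mathcal T=\mathcal C$ is open in $\operatorname{Gr}(3,6)$ and has dimension $9$.

For $0\ne\alpha\in V$ put $V_\alpha=\{v\in V:\alpha\,dv=0\}$. Every $\Lambda$ with $\alpha\in\Lambda\subset V_\alpha$ is integrable.

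- For $\mathfrak h_7$, let $\alpha$ range over the three-dimensional space $\ker d$. Then $\dim V_\alpha=5$, which gives $2+4=6$ parameters.
- For $\mathfrak h_8$, let $\alpha$ range over $A$. Then $V_\alpha=V$, which gives $1+6=7$ parameters.

The parameters are effective, since $\langle\alpha\rangle$ is recovered as $\Lambda\cap\ker d$, respectively $\Lambda\cap A$. Taking $\alpha=\omega_1$ shows that these families pass through every point of $\mathcal C$. By Lemma 3, $\mathcal C$ is smooth of dimension $6$, respectively $7$.

The normal forms have no parameters, so $\operatorname{Aut}(\mathfrak g)$ is transitive on $\mathcal C$. The equivariant holomorphic map $\mathcal C\to\mathbb PH^3(\mathfrak g,\mathbb C)$ therefore has constant rank. By §4.1 its fibres are the $G$-orbits. These are curves, parametrised by $s$, because $K=0$.

By the rank theorem, small transversals to the orbits give holomorphic charts on $\mathcal T$. Also $\mathcal T$ is Hausdorff, since $\mathcal P$ is a continuous injection. So $\mathcal T$ is a complex manifold of dimension $5$, respectively $6$.

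### 4.4. The algebras $\mathfrak h_{19}^-,\mathfrak h_{26}^+$

Fix one basis of type III. Put $\alpha=\omega_1$, $\beta=\omega_2$, $\xi=2\operatorname{Re}\omega_3$, $\zeta=\pm\operatorname{Im}\omega_3$ and $\mu=2i\varepsilon$. Then

$$d\alpha=0,\qquad d\xi=\mu\alpha\bar\alpha,\qquad d\beta=\alpha\xi,\qquad d\zeta=\alpha\bar\beta+\bar\alpha\beta .$$

Let $F=\langle\alpha,\bar\alpha,\xi\rangle$, which contains $\ker d$.

**The space $\mathcal C$.** A type III basis $\eta_1,\eta_2,\eta_3$ of any $\Lambda$ satisfies

$$d\eta_1=0,\qquad\eta_1d\eta_2=0,\qquad\eta_1\eta_2\,d\eta_3=0 .$$

The first two equations give $\eta_1\in F$ and $\eta_2\equiv x\beta+x'\bar\beta$ modulo $F$. Since $\Lambda\oplus\bar\Lambda=V$, we have $(x,x')\ne0$, and $\eta_3$ involves $\zeta$. The $\beta\bar\beta$-terms of the third equation show that $\eta_1$ is proportional to $x\alpha-x'\bar\alpha$. The second equation then gives $xx'=0$.

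So $\mathcal C$ is the disjoint union of two closed pieces, defined by $\alpha\in\Lambda$ and by $\bar\alpha\in\Lambda$. We treat the first. The second is obtained by interchanging $\alpha,\beta,\mu$ with their conjugates. Write

$$\Lambda=\langle\alpha,\quad\beta+s\xi+t\bar\alpha,\quad\zeta+s'\bar\beta+r\xi+u\bar\alpha\rangle .$$

Integrability means $s'=s$, and then $\Lambda\cap\bar\Lambda=0$ means $r\notin\mathbb R$. There are four parameters, so $\mathcal C$ is smooth by Lemma 3.

**The space $\mathcal T$.** The flow of $L_X$ has

$$\dot r=0,\qquad\dot s=\alpha(X),\qquad\dot t=\mu s\,\alpha(X).$$

If $\alpha(X)=\xi(X)=0$, then $\dot u=-\beta(X)$. So $r$ and $w=t-\mu s^2/2$ are invariant, and every orbit meets $\{s=u=0\}$. Hence $\mathcal T$ consists of two copies of $(\mathbb C\setminus\mathbb R)\times\mathbb C$, with coordinates $(r,w)$.

**Periods.** At $s=u=0$, modulo the exact form $\alpha\bar\alpha\xi=-d(\alpha\bar\beta)$,

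$$\Omega\equiv\alpha\beta(\zeta+r\xi)+w\,\alpha\bar\alpha\zeta .$$

Give $\alpha,\beta$ weight $1$, their conjugates weight $-1$, and $\xi,\zeta$ weight $0$. Then $d$ preserves weights. The $2$-forms of weight $\pm2$ are multiples of the closed forms $\alpha\beta$ and $\bar\alpha\bar\beta$. So no nonzero $3$-form of weight $\pm2$ is exact. The period therefore determines the piece, the value of $r$ and the normalisation of $\Omega$.

The exact $3$-forms of weight $0$ are spanned by

$$\alpha\bar\alpha\xi,\qquad d(\beta\bar\beta)=\xi(\bar\alpha\beta-\alpha\bar\beta),\qquad d(\xi\zeta)=\mu\alpha\bar\alpha\zeta-\xi(\alpha\bar\beta+\bar\alpha\beta).$$

Thus $\alpha\bar\alpha\zeta$ is not exact, and the period also determines $w$. This completes the proof of Theorem 1. $\square$

## 5. Proof of Theorem 2

The lattice $\Gamma$ defines a rational structure on $\mathfrak g$. The group $\operatorname{Aut}(\Gamma)$ is commensurable with the group of automorphisms of $\mathfrak g$ preserving a lattice in $\mathfrak g_{\mathbb Q}$ [Se, Chapter 6]. In particular, every rational unipotent automorphism has a positive power in $\operatorname{Aut}(\Gamma)$.

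**Lemma 6.** *Let $Y$ be a finite-dimensional complex vector space and $j:Y\to\mathcal T$ a continuous injection. Suppose that rational unipotent automorphisms $f_1,\dots,f_n$ satisfy $f_i\,j(y)=j(y+v_i)$ for all $y$. If $\sum\mathbb Zv_i$ is not discrete, then every $j(y)$ gives a non-closed point of $\mathcal M$.*

*Proof.* The $\operatorname{Aut}(\Gamma)$-orbit of $j(y)$ contains $j(y+D)$ for a finite-index subgroup $D\subset\sum\mathbb Zv_i$. Its closure therefore contains the uncountable set $j(y+\overline D)$, where $\overline D$ is the closure of $D$. But the orbit is countable. $\square$

### 5.1. Density for $\mathfrak h_9,\dots,\mathfrak h_{15}$

The locus $C\neq0$ is all of $S$, except for $\mathfrak h_{15}$. There the basis of §1 gives $\pi(p)=a-c$ and $\pi(q)=1+ac$, so the locus is the complement of a curve and is still dense.

The flag $A\subset Z\subset W$ is rational, so we may choose the basis in (5) rational. Where $C\ne0$, the surface $S$ is the graph of $b=\pi(p)/\pi(q)$. Hence the points at which $a,c$ are algebraically independent over $\mathbb Q$ are dense. Fix such a point, and let $Y$ be the $y$-line above it.

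The automorphisms $e_5\mapsto e_5+e_3$ and $e_6\mapsto e_6+e_3$ translate $y$ by $1$ and by $c$. (Basis forms not mentioned are fixed.) For $x\in\{e_1,e_2\}$, consider the automorphism

$$e_3\mapsto e_3+x,\qquad e_5\mapsto e_5+\delta(x,p_0)e_4,\qquad e_6\mapsto e_6+\delta(x,p_1)e_4 .$$

It adds $b\pi(x)$ to $s$ and $-b\delta(x,p)$ to $t$. So it translates $y$ by $\delta(2bp-b^2q,x)$.

If these four translations generated a discrete group, they would all lie in $\mathbb Q+c\,\mathbb Q$. Then $2bp-b^2q=l_0+cl_1$ with $l_0,l_1\in A$ rational. Applying $\pi$ gives

$$b^2=\pi(l_0+cl_1)/\pi(q)\quad\text{in the field }\mathbb Q(a,c).$$

The numerator and denominator have degree at most $1$ in each variable. A square of this form is constant. Thus $b\in\mathbb Q$, contradicting $b\notin\mathbb R$. So Lemma 6 applies.

### 5.2. Density for $\mathfrak h_1,\mathfrak h_6,\mathfrak h_7,\mathfrak h_8,\mathfrak h_{16}$

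Let $\mathfrak z$ be the centre for $\mathfrak h_1,\mathfrak h_7,\mathfrak h_8$, and the annihilator of $W$ for $\mathfrak h_6,\mathfrak h_{16}$. Let $U\in\mathfrak z_{\mathbb C}$ be the vector dual to $\bar\omega_3$.

The $\operatorname{Aut}(\mathfrak g)$-orbit of $U$ is open in $\mathfrak z_{\mathbb C}$. Indeed, for $\mathfrak h_1,\mathfrak h_6,\mathfrak h_7,\mathfrak h_{16}$, linear substitutions in $(e_1,\dots,e_6)$, $(e_2,e_3)$, $(e_1,e_2,e_3)$ and $(e_1,e_2)$ respectively extend to automorphisms. They induce an open subgroup of $\operatorname{GL}(\mathfrak z)$. For $\mathfrak h_8$, automorphisms induce the full stabiliser of the line $[\mathfrak g,\mathfrak g]$, and $\operatorname{Re}U,\operatorname{Im}U$ are independent modulo that line.

Fix a non-real transcendental number $c$. After moving $\Lambda$ by an arbitrarily small automorphism, we may assume $U=X+cX'$ with $X,X'$ rational. Then $W$ is rational, and so is $A$ in type II. Modulo $W$, the form $\omega_3$ is proportional to $e+ce'$ for rational forms $e,e'$.

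Let $W_0=W$ in type I and $W_0=A$ in type II. For rational $x,x'\in W_0$, the map that fixes $W$ and sends $e\mapsto e+x$, $e'\mapsto e'+x'$ is a rational unipotent automorphism. By Lemma 4, $Y=(W/\Pi)/K$ injects into $\mathcal T$. Up to a fixed scalar, this automorphism translates $Y$ by $x+cx'$.

Here $\dim K\le1$ in type I and $K=0$ in type II. So the real points of $W_0$ map onto a nonzero complex subspace $Y_0\subset Y$. Let $L\subset Y_0$ be the image of the integer span of a rational basis of $W_0$. Then $L$ spans $Y_0$ over $\mathbb R$.

If $L+cL$ were discrete, it would contain $L$ with finite index. Multiplication by $c$ would then preserve the finite-dimensional space $\mathbb QL$, so $c$ would be algebraic. Hence Lemma 6 applies.

### 5.3. Existence for $\mathfrak h_2,\dots,\mathfrak h_5$

By [dG], the rational forms of $\mathfrak h_2,\mathfrak h_4,\mathfrak h_5$ are the algebras $L_{6,22}(k)$ with $k\in\mathbb Q$. Their nonzero differentials are

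$$de_5=e_1e_3+ke_2e_4,\qquad de_6=e_1e_4+e_2e_3 .$$

For $\mathfrak h_3$, a rational symplectic basis gives $de_5=0$ and the same $de_6$; in this case put $k=1$. In all cases, for $n,n'\in\mathbb Z$ there is an automorphism

$$e_3\mapsto e_3+ne_1+kn'e_2,\qquad e_4\mapsto e_4+n'e_1+ne_2 .$$

It adds $n(b-a)+n'(k-ab)$ to the parameter $s$ of

$$\Lambda_s=\langle e_1+ae_2,\quad e_3+be_4+se_2,\quad e_5+ce_6\rangle,\qquad a,b,c\notin\mathbb R .$$

The integrability condition is $c(a+b)=k+ab$, or $a+b=0$ for $\mathfrak h_3$. The map $s\mapsto[\Lambda_s]$ is injective, because $G$ fixes $e_1,\dots,e_4$.

Take a transcendental $\theta\in(0,1)$ and put $b=(k+\theta a)/(\theta+a)$. Then $b$ is non-real whenever $a$ is, and $k-ab=\theta(b-a)$.

For $\mathfrak h_3$, let $a$ be a root of $a^2+2\theta a+1$ and let $c=i$. In the other cases, integrability reads

$$c=\frac{\theta a^2+2ka+k\theta}{a^2+2\theta a+k}.$$

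This function of $a$ is nonconstant, so we can choose $a\notin\mathbb R$ with $c\notin\mathbb R$ and $b\ne a$.

In all cases the translation group $(b-a)(\mathbb Z+\theta\mathbb Z)$ is not discrete. Lemma 6 completes the proof of part 1.

### 5.4. The algebras $\mathfrak h_{19}^-,\mathfrak h_{26}^+$

Use the notation of §4.4. The space $A=\langle\alpha,\bar\alpha\rangle$ is spanned by the $L_XV$ with $X\in[\mathfrak g,\mathfrak g]$, and $F=d^{-1}(\bigwedge^2A)$. So both are rational and invariant under automorphisms.

Automorphisms permute the two lines $\langle\alpha\rangle,\langle\bar\alpha\rangle$, since these are the possible intersections $\Lambda\cap A$. Thus $\operatorname{Aut}(\Gamma)$ acts on the real plane of $A$ conformally and preserves a lattice there, so it acts through a finite group. It acts on $F/A$ by $\pm1$. A finite-index subgroup $\Delta$ therefore fixes $\alpha$, and fixes $\xi$ modulo $A$.

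Let $f\in\Delta$. Then $d(f\beta-\beta)\in\bigwedge^2A$, so $f\beta-\beta\in F$. After composing $f$ with some $\exp L_X$, we have $f\beta=\beta+x\alpha+z\bar\alpha$. Differentiating gives $\alpha(f\xi-\xi)=0$, so $f\xi=\xi$ because $f\xi-\xi$ is real. Next, $d(f\zeta-\zeta)\in\bigwedge^2A$, so $f\zeta\equiv\zeta+k\xi$ modulo $A$, with $k\in\mathbb R$ and $k\mu=\bar x-x$.

The maps $\exp L_X$ with $\alpha(X)=0$ remove $\operatorname{Re}x$ and the $A$-part of $f\zeta$. So, up to an inner automorphism, $f$ is

$$f_{k,z}:\quad\beta\mapsto\beta-\tfrac12k\mu\alpha+z\bar\alpha,\qquad\zeta\mapsto\zeta+k\xi .$$

This translates $(r,w)$ by $(k,z)$ on the first piece of $\mathcal T$, and by $(k,\bar z)$ on the second.

The pairs $(k,z)$ arising from $\Delta$ form a discrete subgroup of $\mathbb R\times\mathbb C$. Indeed, by Nomizu's theorem [No], $\Delta$ preserves the lattice of integral classes in $H^3(\mathfrak g,\mathbb R)=H^3(M,\mathbb R)$. If $(k,z)$ is small, then $f$ acts on this space almost as the identity, hence as the identity. Injectivity of $\mathcal P$ then gives $(k,z)=0$.

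So $\operatorname{Aut}(\Gamma)$ acts on $\mathcal T$ through a group containing a discrete translation group with finite index. This action is properly discontinuous. By Cartan's theorem [Car], the quotient of a complex manifold by a properly discontinuous group of biholomorphisms is a normal complex space of the same dimension. This proves part 2. $\square$

## Appendix. Proof of (1)

By Nomizu's theorem, invariant forms compute the de Rham cohomology of $M$. Averaging coefficients in an invariant frame projects all forms onto invariant ones. It commutes with $d$ and preserves types.

Hence a $1$-form $\eta$ with invariant differential equals $\eta_0+dh$, where $\eta_0$ is its average. If $\eta$ has type $(1,0)$, then $h$ is holomorphic and so constant. Thus *a $(1,0)$-form with invariant differential is invariant.*

Let $f$ be a biholomorphism between two invariant complex structures on $M$. Put $\eta_i=f^*\omega_i$, where the $\omega_i$ are a normal basis for the target. In types I and II, the observation shows successively that $\eta_1,\eta_2,\eta_3$ are invariant.

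In type III, $\eta_1$ is invariant. So $\eta_3+\bar\eta_3$ has invariant differential and equals $\xi_0+dh$, with $\xi_0$ invariant and $h$ real. The form $\beta_0=\eta_2+h\eta_1$ has differential $\eta_1\xi_0$, so it is invariant. Since

$$\eta_1\bar\eta_2-\eta_2\bar\eta_1=\eta_1\bar\beta_0-\beta_0\bar\eta_1,$$

the form $d\eta_3$ is invariant, and hence so is $\eta_3$. Then $dh$ is invariant, so $h$ is constant and $\eta_2$ is invariant too.

Thus $f$ preserves invariant forms. Its lift to $G$ is therefore $x\mapsto\phi(x)g$, where $g\in G$ and $\phi$ is an automorphism of $G$ preserving $\Gamma$. If $f$ is isotopic to the identity, then $\phi$ is conjugation by an element of $\Gamma$, so $f$ is a right translation of $M$.

Conversely, right translations are isotopic to the identity. Every automorphism of $\Gamma$ extends uniquely to $G$ and so induces a diffeomorphism of $M$. This proves (1). $\square$
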